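\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tdim}{tdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Piecewise periodicity of joint co-tiles without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tiling of $\Z$ by a finite set is periodic, and every tiling of $\Z^2$ is piecewise $1$-periodic. Meyerovitch, Sanadhya and Solomon proved that every joint co-tile of $d-1$ independent tiles in $\Z^d$ is piecewise $(d-1)$-periodic, provided that the tiles have an extra property, called $(\star)$. Tan and Zhang recently showed that the existence of a periodic joint co-tile does not depend on $(\star)$. We remove $(\star)$ from the structure theorem itself, and we weaken independence to a condition that makes sense for any number of tiles: their mask polynomials do not all vanish on a two-dimensional torsion coset. The dimension in this condition is best possible. Under the same condition we bound the least period of a joint co-tile, improving the bound of Greenfeld and Tao already in $\Z^2$, and we prove the periodic tiling conjecture for tilings of every level. For integer-valued co-tiles we show that no condition is needed: in every dimension, a system of integer convolution equations with periodic right-hand sides has a periodic integer solution whenever it has a bounded one, and this is decidable. This answers two questions of Greenfeld and Tao.
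\end{abstract}

\maketitle

\section{Introduction}

The notation $F\Subset\Z^d$ means that $F$ is a finite non-empty subset of $\Z^d$. For a finitely supported function $g$ and any function $f$ on $\Z^d$, let $g*f(x)=\sum_v g(v)f(x-v)$. A set $A\subseteq\Z^d$ is a \emph{joint co-tile} for $F_1,\ldots,F_k\Subset\Z^d$ if
\[
\ind_{F_j}*\ind_A=1\qquad(1\le j\le k),
\]
that is, if for each $j$ the translates $F_j+a$, $a\in A$, partition $\Z^d$. The tiles then have the same cardinality. A set or a function is \emph{$k$-periodic} if it is invariant under a subgroup of rank $k$, and \emph{periodic} if it is $d$-periodic. A set is \emph{piecewise $k$-periodic} if it is a finite disjoint union of $k$-periodic sets. The tiles $F_1,\ldots,F_k$ are \emph{independent} if each contains $0$ and any vectors $v_j\in F_j\setminus\{0\}$, $1\le j\le k$, are linearly independent.

In $\Z$ all co-tiles are periodic, by a theorem of Newman \cite{Newman}. In $\Z^2$, Bhattacharya \cite{Bhatt} proved the periodic tiling conjecture, which says that a tile with a co-tile has a periodic one, and Greenfeld and Tao \cite{GT21} proved that all co-tiles are piecewise $1$-periodic. The conjecture is false in large dimensions \cite{GT24}, and a recent preprint \cite{OpenAI} gives a counterexample in $\Z^3$.

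Meyerovitch, Sanadhya and Solomon \cite{MSS} extended the planar results to all dimensions by passing to joint co-tiles. An independent tuple $(F_1,\ldots,F_{d-1})$ has their \emph{property $(\star)$} if the hyperplane spanned by vectors $v_j\in F_j\setminus\{0\}$ determines $v_1,\ldots,v_{d-2}$. For such tuples, every joint co-tile is piecewise $(d-1)$-periodic \cite[Theorem 1.6]{MSS}, and therefore a periodic joint co-tile exists whenever a joint co-tile exists \cite[Corollary 1.7]{MSS}. Tan and Zhang \cite{TZ1} removed $(\star)$ from this corollary. Their proof passes to a point of the orbit closure and then modifies it. As they point out, it does not give the structure of the original co-tile. It gives no bound on the period either.

Our hypothesis concerns the \emph{mask polynomials} $P_g(z)=\sum_v g(v)z^v$, where $z\in(\C^*)^d$ and $z^v=z_1^{v_1}\cdots z_d^{v_d}$. We write $P_F$ for $P_{\ind_F}$.

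\begin{definition}\label{def:tdim}
For a subgroup $H\le\Z^d$ and a character $\chi:H\to\C^*$ of finite order, the set
\[
T(H,\chi)=\{z\in(\C^*)^d:\ z^u=\chi(u)\text{ for all }u\in H\}
\]
is called a \emph{torsion coset}. Its dimension is $d-\rank H$. The \emph{torsion dimension} $\tdim(g_1,\ldots,g_k)$ is the largest dimension of a torsion coset on which $P_{g_1},\ldots,P_{g_k}$ all vanish, or $-1$ if there is none. The torsion dimension of a tuple of tiles is that of their indicator functions.
\end{definition}

\begin{thm}\label{thm:structure}
Let $d\ge2$ and let $F_1,\ldots,F_k\Subset\Z^d$ satisfy $\tdim(F_1,\ldots,F_k)\le1$. Then every joint co-tile is piecewise $(d-1)$-periodic. More precisely, there are an integer $N\ge1$ and finitely many subgroups of $N\Z^d$ of rank $d-1$, depending only on the tiles, such that the intersection of any joint co-tile with any coset of $N\Z^d$ is invariant under one of these subgroups.
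\end{thm}

The torsion dimension of $k$ independent tiles is at most $d-k$ (Lemma~\ref{lem:examples}). So Theorem~\ref{thm:structure} contains the theorem of \cite{MSS} with property $(\star)$ deleted. It also applies to a single tile.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every joint co-tile of $d-1$ independent tiles in $\Z^d$ is piecewise $(d-1)$-periodic.
\item Let $F\Subset\Z^3$, and suppose that $P_F$ has no factor $\Phi_n(z^v)$, where $\Phi_n$ is a cyclotomic polynomial and $v\ne0$. Then every co-tile of $F$ is piecewise $2$-periodic.
\end{enumerate}
\end{cor}

One may hope that joint co-tiles of $k$ independent tiles are piecewise $k$-periodic for every $k$. This holds for $k=d$ by \cite[Theorem 1.2]{MSS} and for $k=d-1$ by Corollary~\ref{cor:main}. There are no other cases.

\begin{thm}\label{thm:sharp}
For all $1\le k\le d-2$ there are $k$ independent tiles in $\Z^d$ with a joint co-tile that is not piecewise $k$-periodic. In particular, for every $d\ge3$ Theorem~\ref{thm:structure} fails in torsion dimension $2$.
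\end{thm}

The proof of Theorem~\ref{thm:structure} is quantitative. Let $\omega(S)$ denote the number of distinct primes dividing $S$.

\begin{thm}\label{thm:period}
Let $d\ge2$, and let $F_1,\ldots,F_k\Subset\Z^d$ have cardinality $S$, diameter at most $\Delta\ge1$, and $\tdim(F_1,\ldots,F_k)\le1$. If they have a joint co-tile, then they have one that is invariant under $N\Z^d$, where
\[
1\le N\le C(d,k,S)\,\Delta^{4d\,\omega(S)}.
\]
\end{thm}

The new part of Theorem~\ref{thm:period} is the bound. Existence alone can also be obtained by combining Theorem~\ref{thm:decomposition} below with \cite[Theorem 1.4]{TZ1}; see also \cite[Theorem 1.2]{TZ2}. A single tile in $\Z^2$ always has torsion dimension at most $1$. In that case the exponent $8\,\omega(S)$ improves the exponent $O(S^4)$ of \cite[Theorem 1.5]{GT21}.

We next consider systems of the form
\begin{equation}\label{eq:system}
g_j*f=h_j\qquad(1\le j\le k),
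\end{equation}
where the $g_j:\Z^d\to\Z$ are finitely supported and the $h_j:\Z^d\to\Z$ are periodic. They include tilings of higher level, for which piecewise periodicity fails even in $\Z^2$ \cite[Theorem 1.3]{GT21}. Periodic solutions still exist.

\begin{thm}\label{thm:levels}
Let $d\ge2$ and $\tdim(g_1,\ldots,g_k)\le1$. If \eqref{eq:system} has a $\{0,1\}$-valued solution, then it has a periodic $\{0,1\}$-valued solution.
\end{thm}

For one equation in $\Z^2$ this is a theorem of Greenfeld and Tao \cite[Theorem 1.9]{GT25}. The results of \cite{MSS,TZ1} quoted above are restricted to level one. Finally, for integer-valued solutions the hypothesis can be dropped altogether.

\begin{thm}\label{thm:integer}
Let $d\ge1$. If \eqref{eq:system} has a bounded integer-valued solution $f$, then it has a periodic integer-valued solution, which can be chosen to agree with $f$ on any given finite set. There is an algorithm that decides whether a given system \eqref{eq:system} has a bounded integer-valued solution.
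\end{thm}

The existence of a periodic solution was known for one equation in $\Z^2$ \cite[Theorem 1.8]{GT25}, and for tiling equations when $f$ is a sum of bounded integer-valued $(d-1)$-periodic functions \cite[Proposition 8.1]{MSS}. A version for non-zero solutions of $g*f=0$ is due to Austin \cite[Theorem 1.3]{GT25}. The two questions following Corollary 1.10 in \cite{GT25} ask for decidability in $\Z^2$ and for periodic solutions in $\Z^d$. Theorem~\ref{thm:integer} answers both.

Here is the idea behind Theorem~\ref{thm:structure}. The indicator of a joint co-tile is a sum of functions that are periodic along hyperplanes. If two of them interact on a coset of a fine lattice, then the co-tile has density greater than $1/3$ there, so each tiling equation involves at most two such cosets. A pairing of this kind goes back to Bhattacharya, and Tan and Zhang use it to replace the paired pieces by constants. We show that the two cosets differ by a vector lying in \emph{both} hyperplanes. This forces the mask polynomials to vanish on a two-dimensional torsion coset, so no interaction occurs. To treat every co-tile, and not just a generic one, we must also exclude interactions between half-spaces, which invariant measures do not detect. This is done with Lemma~\ref{lem:dichotomy}.

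Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:decomposition} proves the decomposition that the later sections use. Theorems~\ref{thm:structure}, \ref{thm:period}, \ref{thm:levels} and~\ref{thm:integer} are proved in Sections~\ref{sec:structure}, \ref{sec:period}, \ref{sec:levels} and~\ref{sec:integer}, respectively. Section~\ref{sec:sharp} contains the examples for Theorem~\ref{thm:sharp}, and Section~\ref{sec:further} discusses other groups and open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\delta_v$ for the indicator of $\{v\}$, and $\partial_vf=(\delta_0-\delta_v)*f$. Finitely supported functions are identified with their mask polynomials. The fractional part of $t\in\R$ is $\{t\}$.

\subsection{Torsion cosets}
Call $\psi:\Z^d\to\C$ an \emph{$(H,\chi)$-function} if $\delta_u*\psi=\chi(u)\psi$ for all $u\in H$. A \emph{slice} $g\ind_{y+H}$ of a finitely supported function $g$ acts on such a function by
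\begin{equation}\label{eq:slice_action}
(g\ind_{y+H})*\psi=\Big(\sum_{u\in H}g(y+u)\chi(u)\Big)\,\delta_y*\psi .
\end{equation}

\begin{lemma}\label{lem:slices}
$P_g$ vanishes on $T(H,\chi)$ if and only if $\sum_{u\in H}g(y+u)\chi(u)=0$ for all $y\in\Z^d$.
\end{lemma}

\begin{proof}
The group of roots of unity is divisible, so $T(H,\chi)$ contains a point $z_0$ of finite order, and $T(H,\chi)=z_0\,T(H,1)$. For $z\in T(H,1)$ we have
\[
P_g(z_0z)=\sum_{y}z^yz_0^y\sum_{u\in H}g(y+u)\chi(u),
\]
where $y$ runs over representatives of $\Z^d/H$. The maps $z\mapsto z^y$ are distinct characters of the group $T(H,1)$, hence linearly independent.
\end{proof}

The next lemma reduces Corollary~\ref{cor:main} to Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:examples}
If $F_1,\ldots,F_k\Subset\Z^d$ are independent and $k\le d$, then $\tdim(F_1,\ldots,F_k)\le d-k$. If $F\Subset\Z^3$ and $\tdim(F)\ge2$, then $P_F$ has a factor $\Phi_n(z^v)$ with $v\neq0$.
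\end{lemma}

\begin{proof}
Suppose that all $P_{F_j}$ vanish on $T(H,\chi)$. By Lemma~\ref{lem:slices} with $y=0$, each $F_j\cap H$ contains a point other than $0$. Independence gives $\rank H\ge k$.

For the second claim, let $P_F$ vanish on $T(H,\chi)$ with $\rank H\le1$. Since $P_F\ne0$, we have $H=\Z v$ with $v\ne0$. By Lemma~\ref{lem:slices}, every slice of $\ind_F$ is a monomial times an integer polynomial in $z^v$ having $\chi(v)$ as a root. So it is divisible by $\Phi_n(z^v)$, where $n$ is the order of $\chi(v)$.
\end{proof}

\subsection{Dilations and vanishing sums}
We need two known forms of the dilation lemma; see \cite{Tijdeman,Szegedy,KS,Bhatt,GT21,TZ2}. For $a\ge1$ let $g^{(a)}=\sum_v g(v)\delta_{av}$.

\begin{lemma}\label{lem:dilation}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $g,f$ be integer-valued, with $g$ finitely supported, $f$ bounded and $g*f=0$. Then $g^{(a)}*f=0$ whenever all prime factors of $a$ exceed $\|g\|_1\|f\|_\infty$.
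\item If $\ind_F*\ind_A=1$ and $a\geq1$ is coprime to $|F|$, then $\ind_{aF}*\ind_A=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By iteration we may take $a=p$ prime. Then $g^{(p)}$ is congruent modulo $p$ to the $p$-th convolution power of $g$. In (a), the values of $g^{(p)}*f$ are thus multiples of $p$ of absolute value less than $p$. In (b), $\ind_{pF}*\ind_A\equiv|F|^{p-1}\equiv1\pmod p$, so this function is at least $1$ everywhere. Its convolution with $\ind_F$ equals $|F|$, so it equals $1$.
\end{proof}

\begin{thm}[Mann \cite{Mann}]\label{thm:mann}
Let $\sum_{i=1}^sa_i\zeta_i=0$, where the $a_i$ are non-zero rationals, the $\zeta_i$ are roots of unity, and no proper non-empty subsum vanishes. Then $(\zeta_i/\zeta_{i'})^q=1$ for all $i,i'$, where $q$ is the product of the primes not exceeding $s$.
\end{thm}

\subsection{Means and polynomials}
Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. For bounded $u:\Z\to\R$ put
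\[
M_\pm(u)=\lim_{T\to\mathcal U}\frac1{\log T}\sum_{i=1}^T\frac{u(\pm i)}{i},\qquad M=\frac{M_++M_-}2,\qquad J=M_+-M_-.
\]
The functionals $M_\pm$ are linear, positive and translation invariant, and they agree with the one-sided Ces\`aro limits when these exist. Thus $J$ vanishes on periodic sequences, while the indicator of a half-line has $M=1/2$ and $J=\pm1$. For every integer $a\ne0$,
\begin{equation}\label{eq:mean}
M(u)=\frac1{|a|}\sum_{b=0}^{|a|-1}M\big(i\mapsto u(b+ai)\big).
\end{equation}
Indeed, for $a>0$ both $\sum_{i\le T}u(i)/i$ and $\sum_b\sum_{i\le T}u(b+ai)/(ai)$ equal $\sum_{i\le aT}u(i)/i+O(1)$. The same holds on the negative side, and $M$ is invariant under reflection.

We use two classical results. By Weyl's theorem \cite{Weyl}, a real polynomial on $\Z^d$ with an irrational non-constant coefficient is equidistributed modulo $1$. By Hua's estimate \cite[Theorem 7.1]{Vaughan}, if $\gcd(a_1,\ldots,a_r,b)=1$ then
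\[
\sum_{x=1}^{b}\exp\big(2\pi \mathrm{i}(a_1x+\cdots+a_rx^r)/b\big)=O_{r,\epsilon}\big(b^{1-1/r+\epsilon}\big).
\]

\begin{lemma}\label{lem:weyl}
For every $r\ge1$ there is a positive integer $K=K(r)$ such that the following hold for all real polynomials $p$ in one variable of degree at most $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a$ is a positive integer and $a(p-p(0))$ is integer-valued on $\Z$, then $p\bmod1$ has period $a\,r!$.
\item If $\theta:\Z\to[0,1]$ satisfies $M(\theta)\le1/3$ and $(\theta-p)\bmod1$ has period $D$, then $p\bmod 1$ has period $KD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $a\,r!\,(p-p(0))$ has integer coefficients.

For (b), we first claim that there is a positive integer $C=C(r)$ such that
\begin{equation}\label{eq:hua}
M(\{p\})\le\tfrac25\quad\text{or}\quad M(\ind_{p\in\Z})\ge\tfrac16\qquad\Longrightarrow\qquad C(p-p(0))\text{ is integer-valued}.
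\end{equation}
By Weyl's theorem, either inequality forces the non-constant coefficients of $p$ to be rational. Along any sequence of such polynomials in which the least common denominator of these coefficients tends to infinity, the distribution of $p\bmod1$ tends weakly to Lebesgue measure, by Hua's estimate. The two means then tend to $1/2$ and $0$. So the denominator is bounded in terms of $r$, which proves the claim.

Put $C'=C\,r!$. By \eqref{eq:mean}, at least $D/6$ residues $b$ modulo $D$ satisfy $M(i\mapsto\theta(b+Di))\le2/5$. For such $b$, the sequence $\theta(b+Di)$ is at least the fractional part of $p(b+Di)+\text{const}$. By \eqref{eq:hua} and (a), $i\mapsto p(b+Di)\bmod1$ has period $C'$. Hence the polynomial $p_1(i)=p(i+C'D)-p(i)$ satisfies $M(\ind_{p_1\in\Z})\ge1/6$. By \eqref{eq:hua}, and since $p_1$ takes an integer value, $Cp_1$ is integer-valued. So for \emph{every} $b$ the polynomial $i\mapsto C\big(p(b+C'Di)-p(b)\big)$ is integer-valued. By (a) we can take $K=C'^2$.
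\end{proof}

\section{Periodic decomposition along torsion cosets}\label{sec:decomposition}

Fix a system \eqref{eq:system} and an integer $Q_0\geq1$ such that all $h_j$ are $Q_0\Z^d$-invariant. For tiling equations we take $Q_0=1$. Let $q$ be the product of the primes not exceeding $\max_j|\supp g_j|$. Let $\cT$ be the set of pairs $(H,\chi)$ such that $H$ is generated by a subset of $\bigcup_j(\supp g_j-\supp g_j)$, $\chi^q=1$, and all $P_{g_j}$ vanish on $T(H,\chi)$. This set is finite, and it is computable by Lemma~\ref{lem:slices}.

The next theorem is a relative of the decompositions in \cite{KS,GT21,MSS,HK}. We take the use of the Nullstellensatz from Kari and Szabados \cite{KS}; the splitting into vanishing blocks also appears in \cite{TZ2}.

\begin{thm}\label{thm:decomposition}
Every bounded integer-valued solution $f$ of \eqref{eq:system} is the sum of a $Q_0\Z^d$-invariant function and of bounded $(H,\chi)$-functions, one for each $(H,\chi)\in\cT$.
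\end{thm}

\begin{proof}
Put $(H_0,\chi_0)=(Q_0\Z^d,1)$ and list $\cT$ as $(H_i,\chi_i)$, $1\le i\le t$. Let $\mathfrak a\subseteq\C[\Z^d]$ be the ideal of all $g$ with $g*f=0$. For $\lambda\in H_0$ we have $g_j*\partial_\lambda f=0$ and $\|\partial_\lambda f\|_\infty\le2\|f\|_\infty$. By Lemma~\ref{lem:dilation}(a) there is $b\ge1$ such that $(\delta_0-\delta_\lambda)*g_j^{(1+nb)}\in\mathfrak a$ for all $j$, all $\lambda\in H_0$ and all $n\ge0$.

Let $z\notin T(H_0,\chi_0)$ be a common zero of $\mathfrak a$. Then $\sum_vg_j(v)z^v(z^{bv})^n=0$ for all $n\ge0$. By Vandermonde's determinant, $\sum g_j(v)z^v$ vanishes over each level set of $v\mapsto z^{bv}$ in $\supp g_j$. Split the level sets into minimal non-empty blocks over which this sum vanishes. If $v,v'$ lie in one block, then $z^{v-v'}$ is a root of unity, and Theorem~\ref{thm:mann} gives $z^{q(v-v')}=1$. Let $H$ be generated by all these differences, for all $j$, and let $\chi(u)=z^u$. Each coset of $H$ meets $\supp g_j$ in a union of blocks, so $(H,\chi)\in\cT$ by Lemma~\ref{lem:slices}. Thus the zero set of $\mathfrak a$ lies in $\bigcup_{i=0}^tT(H_i,\chi_i)$.

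Choose any $u_i\in H_i$ and put $b_i=\delta_{u_i}-\chi_i(u_i)\delta_0$. By the Nullstellensatz, a power of $b_0*\cdots*b_t$ annihilates $f$. If $\varphi$ is bounded and $b_i*b_i*\varphi=0$, then
\[
\delta_{nu_i}*\varphi=\chi_i(u_i)^n\varphi+n\,\chi_i(u_i)^{n-1}\,b_i*\varphi\qquad(n\ge1),
\]
so $b_i*\varphi=0$. Removing repeated factors one at a time, we get $b_0*\cdots*b_t*f=0$.

Fix an invariant mean on $H_i$, and let $\pi_i\varphi(x)$ be the mean of $u\mapsto\overline{\chi_i(u)}\varphi(x-u)$. The operator $\pi_i$ commutes with translations and projects the bounded functions onto the bounded $(H_i,\chi_i)$-functions. Put $f_0=f$ and $f_{i+1}=f_i-\pi_if_i$. Suppose that $b_i*\cdots*b_t*f_i=0$ for all choices of $u_i,\ldots,u_t$. Then $b_{i+1}*\cdots*b_t*f_i$ is an $(H_i,\chi_i)$-function, so it is fixed by $\pi_i$, and $b_{i+1}*\cdots*b_t*f_{i+1}=0$. By induction $f_{t+1}=0$, that is, $f=\sum_i\pi_if_i$.
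\end{proof}

\subsection{The case of torsion dimension one}
From here to the end of Section~\ref{sec:levels} we assume that $d\ge2$ and $\tdim(g_1,\ldots,g_k)\le1$. Every $H$ occurring in $\cT$ then has rank $d-1$ or $d$. Let $\cV$ be the set of hyperplanes of $\R^d$ spanned by those of rank $d-1$, and put $r=|\cV|$. Let $Q$ be the least common multiple of $Q_0$ and the numbers $q\,[\spn(H)\cap\Z^d:H]$, for $(H,\chi)\in\cT$.

Let $f$ be a $\{0,1\}$-valued solution. Grouping the terms in Theorem~\ref{thm:decomposition} according to $\spn(H)$ and taking real parts, we obtain
\begin{equation}\label{eq:splitting}
f=\psi_0+\sum_{V\in\cV}\psi_V,
\end{equation}
where all terms are bounded and real, $\psi_0$ is $Q\Z^d$-invariant and $\psi_V$ is $(V\cap Q\Z^d)$-invariant. By \eqref{eq:slice_action} and Lemma~\ref{lem:slices},
\begin{equation}\label{eq:slicing}
\sum_{v\in (y+V)\cap\Z^d}g_j(v)\,\psi_V(x-v)=0\qquad\text{for all }x,y\in\Z^d\text{ and all }j .
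\end{equation}
This is an analogue of the slicing lemma of \cite{GT21}. It implies $g_j*\psi_V=0$ and $g_j*\psi_0=h_j$. We call any representation \eqref{eq:splitting} with these properties a \emph{splitting} of $f$. If $\cV$ is empty, then every solution is $Q\Z^d$-invariant, and Theorems~\ref{thm:structure} and~\ref{thm:levels} are clear. So we assume $r\ge1$ unless stated otherwise.

For $V\in\cV$ fix a linear form $\ell_V$ with kernel $V$ and $\ell_V(\Z^d)=\Z$, a vector $e_V\in\Z^d$ with $\ell_V(e_V)=1$, and a vector $w_V\in V\cap\Z^d$ that lies in no other member of $\cV$. Put
\[
D=\operatorname{lcm}\{|\ell_W(w_V)|:\ V,W\in\cV,\ V\ne W\},
\]
with $D=1$ if $r=1$. For $x\in\Z^d$ and a multiple $n$ of $Q$, define the \emph{profile} $u_V^{x,n}:\Z\to\R$ and the \emph{mass} $m_n(x)$ by
\[
\psi_V(x+ny)=u_V^{x,n}(\ell_V(y))\quad(y\in\Z^d),\qquad m_n(x)=\psi_0(x)+\sum_{V\in\cV}M(u_V^{x,n}).
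\]
The mass plays the role of the density of $f$ on $x+n\Z^d$. The polynomial behaviour in part (c) below is familiar from \cite{Bhatt,GT21,MSS}.

\begin{lemma}\label{lem:profiles}
Let $V\in\cV$, $x\in\Z^d$ and $Q\mid n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\rho:\Z\to\R$ of period $D$ such that $\theta=u_V^{x,n}+\rho$ takes values in $[0,1]$ and $M(\theta)=m_n(x)$. In particular, $m_n(x)\ge0$ and $|J(u_V^{x,n})|\le2m_n(x)$.
\item If $f(x+ny)$ is a function of $\ell_W(y)$ for some $W\in\cV\setminus\{V\}$, then $u_V^{x,n}$ has period $D$.
\item If $QD\mid n$, then $u_V^{x,n}$ takes values in a closed interval of length $1$, and agrees modulo $1$ with a real polynomial of degree less than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\varphi:\Z^d\to\R$ put $\pi\varphi(y)=M(i\mapsto\varphi(y+iw_V))$. If $\varphi=u\circ\ell_W$ with $W\ne V$, then $\pi\varphi(y)$ depends only on $\ell_W(y)$ modulo $\ell_W(w_V)$. So $\pi\varphi$ is $D\Z^d$-invariant, and by \eqref{eq:mean} its average is $M(u)$. For $\varphi(y)=f(x+ny)$ we therefore have
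\[
\pi\varphi=u_V^{x,n}\circ\ell_V+\tilde\rho,
\]
where $\tilde\rho$ is $D\Z^d$-invariant with average $m_n(x)-M(u_V^{x,n})$. Under the hypothesis of (b), $\pi\varphi$ is itself $D\Z^d$-invariant, and (b) follows.

Let $\rho(i)$ be the average of $\tilde\rho$ over the classes $y\in\Z^d/D\Z^d$ with $\ell_V(y)\equiv i\pmod D$. Each such class has a representative with $\ell_V(y)=i$. Hence $\theta(i)$ is an average of values of $\pi\varphi$, and these lie in $[0,1]$. Also $M(\theta)=m_n(x)$, and $|J(u_V^{x,n})|=|J(\theta)|\le M_+(\theta)+M_-(\theta)=2m_n(x)$. This proves (a).

For (c), note that $u_V^{x,n}(i)=u_V^{x,Q}(in/Q)$ and $D\mid n/Q$. So the first claim follows from (a) with $Q$ in place of $n$. Next apply $\partial_{e_V}\prod_{W\ne V}\partial_{w_W}$ to the integer-valued function $y\mapsto f(x+Qy)$. Only the term of $V$ survives, so $\partial_1\prod_{W\ne V}\partial_{\ell_V(w_W)}u_V^{x,Q}$ is integer-valued. Each of these $r$ operators divides $\partial_D$ in the group ring $\Z[\Z]$, so $\partial_D^r u_V^{x,Q}$ is integer-valued. By Newton's interpolation formula, $u_V^{x,Q}$ agrees modulo $1$ on $D\Z$ with a polynomial of degree less than $r$.
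\end{proof}

In \cite{GT25,TZ1} a conclusion like (A) below is reached after replacing $f$ by a random point of its orbit closure. For $f$ itself there is a second possibility, as the $\{0,1\}$-valued function $\ind_{x_1>0}+\ind_{x_2>0}-\ind_{x_1+x_2>0}$ shows.

\begin{lemma}\label{lem:dichotomy}
Let $QD\mid n$, and suppose that $u_V^{x,n}$ is constant modulo $1$ but not constant. Then $u_V^{x,n}$ is a constant plus a sequence $\varepsilon:\Z\to\{0,1\}$, and at least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $f(x+ny)=\varepsilon(\ell_V(y))$ for all $y\in\Z^d$;
\item $\varepsilon$ is the indicator of a half-line, and $m_n(x)=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\varepsilon$ exists by Lemma~\ref{lem:profiles}(c). Put $c=x+n\Z^d$ and $w=Qw_V$, and let $y,y'\in c$. For $W\ne V$ the number $b_W=\ell_W(y'-y)/\ell_W(w)$ is an integer, and $y'-y-b_Ww\in W\cap Q\Z^d$. So the sequence $\gamma_W(i)=\psi_W(y+iw)$ satisfies $\psi_W(y'+iw)=\gamma_W(i+b_W)$. In particular $J(\gamma_W)$ does not depend on $y\in c$, and neither does the linear form
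\[
\kappa=\sum_{W\ne V}\frac{J(\gamma_W)}{\ell_W(w)}\,\ell_W .
\]
Write $\gamma_W(i+b_W)-\gamma_W(i)=G_W(i+1)-G_W(i)$, where $G_W$ is a finite linear combination of translates of $\gamma_W$ whose coefficients add up to $b_W$. Then $G=\sum_{W\ne V}G_W$ is bounded, $J(G)=\kappa(y'-y)$, and by \eqref{eq:splitting}
\[
G(i+1)-G(i)=f(y'+iw)-f(y+iw)-\big(\psi_V(y')-\psi_V(y)\big).
\]
Now suppose that $\psi_V(y')-\psi_V(y)=1$. Then $G$ is non-increasing, and
\begin{equation}\label{eq:kappa}
\kappa(y'-y)=G(+\infty)-G(-\infty)\le0 .
\end{equation}

If $\kappa=0$, then $G$ is constant, so $f(y')=1$ and $f(y)=0$. Every point of $c$ belongs to such a pair $y,y'$, so (A) holds.

Suppose that $\kappa\ne0$. Inequality \eqref{eq:kappa} remains true when $y'$ is moved by any element of $V\cap n\Z^d$. So $\kappa$ vanishes on $V$ and is a non-zero multiple of $\ell_V$. Now \eqref{eq:kappa} says that $\varepsilon$ is monotone, hence the indicator of a half-line. The sequence $\theta$ of Lemma~\ref{lem:profiles}(a) differs from $\varepsilon$ by a constant on each residue class modulo $D$, and $\varepsilon$ takes both values on each class. Since $0\le\theta\le1$, we get $\theta=\varepsilon$ and $m_n(x)=1/2$.
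\end{proof}

\section{Torsion dimension one implies piecewise $(d-1)$-periodicity}\label{sec:structure}

In this section $g_j=\ind_{F_j}$, $h_j=1$, and $f=\ind_A$ is the indicator of a joint co-tile, with a fixed splitting. Since $\ind_{F_j}*\psi_V=0$ and $\ind_{F_j}*\psi_0=1$, the masses satisfy
\begin{equation}\label{eq:mass}
\sum_{v\in F_j}m_n(x-v)=1 .
\end{equation}
We will use the following consequence of the hypothesis on the torsion dimension twice.

\begin{lemma}\label{lem:pairing}
Let $V\ne W$ belong to $\cV$, let $L=V\cap W\cap\Z^d$, and let $\sigma:\Z^d\to\R$ be $nL$-invariant for some $n\geq1$. Suppose that for every $x$ and $j$ the function $v\mapsto\sigma(x-v)$ on $F_j$ either vanishes, or is supported on two points $v,v'$ with $v-v'\in L$ and $\sigma(x-v')=-\sigma(x-v)$. Then $\sigma=0$.
\end{lemma}

\begin{proof}
By assumption $\ind_{F_j\cap(y+L)}*\sigma=0$ for all $j$ and $y$. Fourier expansion over the finite group $L/nL$ gives $\sigma=\sum_\chi\sigma_\chi$, where $\sigma_\chi$ is an $(L,\chi)$-function and a linear combination of translates of $\sigma$. So all these slices annihilate $\sigma_\chi$ as well. The coset $T(L,\chi)$ has dimension $2$, so some $P_{F_j}$ does not vanish identically on it. By Lemma~\ref{lem:slices} and \eqref{eq:slice_action}, some slice acts on $\sigma_\chi$ as a non-zero multiple of a translation. Hence $\sigma_\chi=0$.
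\end{proof}

Let $K=K(r)$ be as in Lemma~\ref{lem:weyl}.

\begin{prop}\label{prop:mod1}
Each $\psi_V$ is constant modulo $1$ on every coset of $N_1\Z^d$, where $N_1=2\,r!\,KQD^2$.
\end{prop}

\begin{proof}
Put $n=QD$, fix $t\in KDn\Z^d$, and let
\[
a_V(x)=\psi_V(x+t)-\psi_V(x)\bmod1 .
\]
These functions take values in $\R/\Z$ and have three properties:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{V\in\cV}a_V=0$, because $f$ is integer-valued;
\item $\sum_{v\in F_j\cap(y+V)}a_V(x-v)=0$ for all $x,y,j$, by \eqref{eq:slicing};
\item if $a_V(x)\ne0$, then $m_n(x)>1/3$.
\end{enumerate}
To see (iii), suppose that $m_n(x)\le1/3$. By Lemma~\ref{lem:profiles}(a),(c) and Lemma~\ref{lem:weyl}(b), $u_V^{x,n}\bmod 1$ has period $KD$, and so $a_V(x)=0$.

Fix $V\ne W$. Let $\sigma(x)=\sin(2\pi a_V(x))$ if $a_W(x)\ne0$, and $\sigma(x)=0$ otherwise. This function is invariant under $V\cap W\cap Q\Z^d$. Suppose that $\sigma(x-v)\ne0$ for some $v\in F_j$, so that $a_V(x-v)$ and $a_W(x-v)$ are both non-zero. By (iii) and \eqref{eq:mass}, there is at most one other point $v'\in F_j$ at which $a_V(x-v')$ or $a_W(x-v')$ is non-zero. By (ii) for $V$, this point exists, lies in $v+V$, and satisfies $a_V(x-v')=-a_V(x-v)$. By (ii) for $W$, it lies in $v+W$ and satisfies $a_W(x-v')=-a_W(x-v)\ne0$. So Lemma~\ref{lem:pairing} applies, and $\sigma=0$.

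If $a_V(x)\ne0$, then by (i) there is $W\ne V$ with $a_W(x)\ne0$, and therefore $\sin(2\pi a_V(x))=0$. Thus $2a_V=0$, for every choice of $t$. So the polynomial $p$ that represents $u_V^{x,KDn}$ modulo $1$ has $2(p-p(0))$ integer-valued. By Lemma~\ref{lem:weyl}(a), $p\bmod1$ has period $2\,r!$.
\end{proof}

\begin{prop}\label{prop:one_direction}
Let $N=2\,r!\,KQD^3$. On every coset of $N\Z^d$, at most one of the functions $\psi_V$ is non-constant.
\end{prop}

\begin{proof}
Put $n=N_1$, $m=m_n$ and $J_V(x)=J(u_V^{x,n})$. The function $J_V$ is $n\Z^d$-invariant. By Proposition~\ref{prop:mod1}, Lemma~\ref{lem:dichotomy} applies to every non-constant profile $u_V^{x,n}$. We have:
\begin{enumerate}[label=(\roman*)]
\item $|J_V(x)|\le2m(x)$, by Lemma~\ref{lem:profiles}(a);
\item $\sum_{v\in F_j\cap(y+V)}J_V(x-v)=0$ for all $x,y,j$, by \eqref{eq:slicing};
\item if $V\ne W$ and $J_V(x)J_W(x)\ne0$, then $|J_V(x)|=|J_W(x)|=1$ and $m(x)=1/2$.
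\end{enumerate}
For (iii), note that alternative (A) for one of the two profiles would make the other one periodic, by Lemma~\ref{lem:profiles}(b). So (B) holds for both.

Fix $V\ne W$. Let $\sigma(x)=J_V(x)$ if $J_W(x)\ne0$, and $\sigma(x)=0$ otherwise. Suppose that $\sigma(x-v)\ne0$ for some $v\in F_j$. By (i)--(iii) and \eqref{eq:mass},
\[
1=-J_V(x-v)\sum_{\substack{v'\in F_j\cap(v+V)\\ v'\ne v}}J_V(x-v')\le\sum_{\substack{v'\in F_j\cap(v+V)\\ v'\ne v}}2m(x-v')\le\sum_{\substack{v'\in F_j\\ v'\ne v}}2m(x-v')=1 .
\]
So equality holds throughout. Every $v'\in F_j\setminus\{v\}$ with $m(x-v')>0$ therefore lies in $v+V$ and satisfies
\[
J_V(x-v')=-2m(x-v')\,J_V(x-v)\ne0 .
\]
The same holds with $W$ in place of $V$. By (iii), such a point has $m(x-v')=1/2$, so there is exactly one, and $\sigma(x-v')=-\sigma(x-v)$. At the remaining points of $F_j$ the mass vanishes, and by (i) so does $\sigma$. Lemma~\ref{lem:pairing} gives $\sigma=0$.

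Consequently, on each coset of $n\Z^d$, alternative (B) holds for at most one $V$. If (A) holds for no $V$, then at most one profile is non-constant. If (A) holds for some $V$, then all the other profiles have period $D$, by Lemma~\ref{lem:profiles}(b). In both cases the conclusion follows, as $N=nD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:one_direction} and \eqref{eq:splitting}, the intersection of $A$ with any coset of $N\Z^d$ is invariant under $V\cap N\Z^d$ for some $V\in\cV$. Neither $N$ nor $\cV$ depends on $A$.
\end{proof}

\section{From piecewise periodicity to a short period}\label{sec:period}

The proof has three steps. The first follows the use of slicing in \cite{GT21}. The last is the reduction to primes dividing $S$ that is used for tilings of $\Z$ in \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $N$ be as in Proposition~\ref{prop:one_direction}, or $N=Q$ if $\cV$ is empty. Put
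\[
\psi_V'(x)=\psi_V\big(x-N\lfloor\ell_V(x)/N\rfloor e_V\big),\qquad f'=\psi_0+\sum_{V\in\cV}\psi_V' .
\]
The function $\psi'_V$ is invariant under $Ne_V$ and $V\cap N\Z^d$, hence under $N\Z^d$. On each hyperplane parallel to $V$ it agrees with a translate of $\psi_V$, so it satisfies \eqref{eq:slicing}. Thus $\ind_{F_j}*f'=1$ for all $j$. By Proposition~\ref{prop:one_direction}, $f'(x)$ is a value of $f$ on $x+N\Z^d$. So $f'$ is the indicator of an $N\Z^d$-invariant joint co-tile.

Next we bound the prime powers dividing $N$. The number $r$ is bounded in terms of $k$ and $S$. Each $H$ occurring in $\cT$ is generated by vectors of Euclidean length at most $\Delta$, so $[\spn(H)\cap\Z^d:H]\le\Delta^d$ by Hadamard's inequality. Each $V\in\cV$ has a basis $b_1,\ldots,b_{d-1}$ of such vectors. The form $\det(b_1,\ldots,b_{d-1},\cdot)$ is a non-zero integer multiple of $\ell_V$, so $|\ell_V(w)|\le\Delta^{d-1}|w|$ for all $w$. Among the $r^{d-1}$ vectors $\sum c_ib_i$ with $c_i\in\{0,\ldots,r-1\}$, each of the other $r-1$ hyperplanes contains at most $r^{d-2}$. So we can choose $w_V$ with $|w_V|\le dr\Delta$, and then $|\ell_W(w_V)|\le dr\Delta^d$. Since $Q$ and $D$ are least common multiples, every prime power dividing $Q$ is at most $q\Delta^d$, and every prime power dividing $D$ is at most $dr\Delta^d$. Hence every prime power dividing $N$ is at most $C_1\Delta^{4d}$, with $C_1=C_1(d,k,S)$.

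Finally, write $N=aN'$, where $a$ is coprime to $S$ and every prime factor of $N'$ divides $S$. Then $N'\le(C_1\Delta^{4d})^{\omega(S)}$. By Lemma~\ref{lem:dilation}(b) we have $\sum_{v\in F_j}f'(ax-av)=1$ for all $x$ and $j$. So $x\mapsto f'(ax)$ is the indicator of a joint co-tile, and it is $N'\Z^d$-invariant.
\end{proof}

\section{Periodic solutions at every level}\label{sec:levels}

We return to a general system \eqref{eq:system} of torsion dimension at most $1$. Identity \eqref{eq:mass} is no longer available, and profiles with irrational slopes do occur. We first put a solution in normal form. The normal form and its proof by second moments are due to Greenfeld and Tao \cite{GT25} in the plane, and to Tan and Zhang \cite{TZ1} in $\Z^d$. We include a proof because we need to keep \eqref{eq:slicing}.

\begin{lemma}\label{lem:normal}
If \eqref{eq:system} has a $\{0,1\}$-valued solution, then there are such a solution $f$, a splitting of $f$ and a lattice $\Lambda=n\Z^d$ with $Q\mid n$, such that on each coset $c$ of $\Lambda$ each $\psi_V$ is of one of three kinds:
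\begin{itemize}
\item \emph{constant};
\item \emph{two-valued}: it takes two values that differ by $1$, and all other $\psi_W$ are constant on $c$;
\item \emph{irrational}: $\psi_V=\gamma_{c,V}+\theta_{c,V}$ on $c$, where $\gamma_{c,V}$ is a constant, $0\le\theta_{c,V}\le1$, and there is an irrational multiple $\alpha_{c,V}$ of $\ell_V$ such that
\[
\theta_{c,V}(x+\lambda)\equiv\theta_{c,V}(x)+\alpha_{c,V}(\lambda)\pmod1\qquad(x\in c,\ \lambda\in\Lambda).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take a splitting of any $\{0,1\}$-valued solution. The closure of the $Q\Z^d$-orbit of the tuple $(\psi_V)_{V\in\cV}$ under pointwise convergence is compact. Together with $\psi_0$, each of its points is a splitting of a $\{0,1\}$-valued solution. So we may assume that the orbit closure is minimal. Then the $n\Z^d$-orbit closure is minimal for every multiple $n$ of $Q$, since almost periodicity of a point passes to subgroups of finite index \cite{GH}. This excludes alternative (B) of Lemma~\ref{lem:dichotomy} for all $x,n,V$. Indeed, under (B) the tuples whose profile $u_V^{x,n}$ is constant would form a non-empty proper closed invariant subset of the $n\Z^d$-orbit closure.

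By Lemma~\ref{lem:profiles}(c), and after clearing denominators, there is a multiple $n$ of $QD$ such that every profile $u_V^{x,n}$ is, modulo $1$, either a constant or a non-constant polynomial with irrational leading coefficient. This persists for multiples of $n$. A non-constant profile of the first sort satisfies (A), and then the other profiles on its coset have period $D$. Replace $n$ by $nD$. Now every profile of the first sort is constant or two-valued.

Fix a coset $x+n\Z^d$ on which the set $\cV'$ of hyperplanes with profiles of the second sort is non-empty. By Lemma~\ref{lem:profiles}(c),
\begin{equation}\label{eq:carry}
f(x+ny)=\text{const}+\sum_{V\in\cV'}\theta_V(\ell_V(y)),
\end{equation}
where $0\le\theta_V\le1$ and $\theta_V\equiv p_V\pmod 1$ for a non-constant polynomial $p_V$ with irrational leading coefficient. Let $V\ne W$, and let $a\ne0$ and $b$ be integers. The polynomial $a\,p_V\circ\ell_V+b\,p_W\circ\ell_W$ has an irrational non-constant coefficient, as its restriction to $\Z w_W$ shows. By Weyl's theorem, each summand in \eqref{eq:carry} is equidistributed in $[0,1]$, and each pair of summands in $[0,1]^2$. So the variance of the right-hand side is $|\cV'|/12$. That of the left-hand side is at most $1/4$, so $|\cV'|\le3$.

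Given $V\in\cV'$, two difference operators thus suffice to remove all the other terms from \eqref{eq:carry}. They show that $\partial_a\partial_bp_V$ is integer-valued for some non-zero integers $a,b$. If $\deg p_V\ge2$, this polynomial has an irrational leading coefficient, which is impossible. So $p_V$ is affine.
\end{proof}

As in \cite{GT25}, we now make the slopes rational by means of a $\Q$-linear map. The point is to choose it so that, up to an error that no relevant equation detects, every local pattern of the new functions is the image of a pattern of the old ones.

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Take $f$ and $\Lambda=n\Z^d$ from Lemma~\ref{lem:normal}. For $V\in\cV$ let $\Sigma_V=\{x\in\Z^d:0\le\ell_V(x)<n\}$. Choose a finite set $B\subset\Z^d$ that contains representatives of $\Sigma_V$ modulo $V\cap\Lambda$, for every $V$. Then $B$ meets every coset of $\Lambda$. Let $I$ be the set of pairs $(x,V)\in B\times\cV$ such that $\psi_V$ is irrational on $c=x+\Lambda$. For $\lambda\in\Lambda$ define vectors in $\R^I$ by
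\[
\Theta(\lambda)_{x,V}=\theta_{c,V}(x+\lambda),\qquad\alpha(\lambda)_{x,V}=\alpha_{c,V}(\lambda),\qquad\beta=\Theta(0).
\]
Thus $\Theta(\lambda)\in[0,1]^I$ and $\Theta(\lambda)\equiv\beta+\alpha(\lambda)\pmod{\Z^I}$.

The closure $G$ of $\alpha(\Lambda)+\Z^I$ is a closed subgroup of $\R^I$ containing $\Z^I$. So $G=U+G_0$, where $U$ is a rational subspace, open in $G$, and $G_0\subset\Q^I$ is a lattice containing $\Z^I$. No coordinate vanishes identically on $U$, because the slopes are irrational. Since $U$ is connected,
\begin{equation}\label{eq:relations}
\text{if $b\in\Z^I$ and $b\cdot\Theta(\lambda)$ is constant modulo $1$, then $b$ is orthogonal to $U$.}
\end{equation}
In particular, the coordinate $\xi_{x,V}$ of a vector $\xi\in U$ depends only on $V$ and $c=x+\Lambda$, and we denote it by $\xi_{c,V}$. Fix $\xi\in U$ with all coordinates irrational.

\emph{Step 1: a rational approximation.} The number $1$, the constants $\gamma_{c,V}$, and the values of $\psi_0$, of the $\psi_V$ and of the $\alpha_{c,V}$ on $\Lambda$ span a finite-dimensional $\Q$-subspace $E\subset\R$. Let $\Omega=(0,1)^I+U$. We claim that there is a $\Q$-linear map $\tau:E\to\Q$ with $\tau(1)=1$ such that, with $\tau$ acting coordinatewise,
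\begin{equation}\label{eq:tau}
z\in G_0,\quad\tau\beta+z\in\Omega\qquad\Longrightarrow\qquad\beta+z\in\Omega .
\end{equation}
Sending a basis of $E$ that contains $1$ to nearby rationals, we can make $\tau\beta$ as close to $\beta$ as we wish. Modulo $U$, the set $\Omega$ is the interior of a bounded rational polytope and $G_0$ is discrete. So for $|\tau\beta-\beta|\le1$ only finitely many $z$ modulo $U$ matter, and \eqref{eq:tau} holds provided that finitely many rational affine forms $\phi$ have the same sign at $\beta$ and at $\tau\beta$. If $\phi(\beta)=0$, then $\phi(\tau\beta)=\tau(\phi(\beta))=0$. If $\phi(\beta)\ne0$, closeness suffices. This proves the claim.

Define $\psi_0'=\tau\psi_0$. On a coset where $\psi_V$ is constant, let $\psi'_V=\tau\psi_V$. On a coset $c$ where it is irrational, let
\[
\psi_V'(x)=\tau\gamma_{c,V}+\{\tau\theta_{c,V}(x)+\xi_{c,V}\}.
\]
Since $\tau\alpha_{c,V}$ is a rational multiple of $\ell_V$, the part of $\psi'_V$ defined so far is invariant under $V\cap\Lambda$ and under $N\Z^d$, for some multiple $N$ of $n$ that works for all $V$.

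\emph{Step 2: no new patterns.} We show that for every $\lambda\in\Lambda$ there is $\lambda^*\in\Lambda$ such that
\begin{equation}\label{eq:shadow}
\big(\psi_V'(x+\lambda)-\tau\psi_V(x+\lambda^*)\big)_{(x,V)\in I}\in U .
\end{equation}
As $U$ is rational, $\tau$ maps $U\cap E^I$ into $U$. Hence $\tau\alpha(\lambda)\in U+G_0$. The vector $\eta$ of fractional parts of $\tau\beta+\tau\alpha(\lambda)+\xi$ therefore lies in $\tau\beta+z+U$ for some $z\in G_0$. By the choice of $\xi$, it also lies in $(0,1)^I$. By \eqref{eq:tau}, the set $\beta+z+U$ meets $(0,1)^I$. Since $z+U$ is open in $G$, this intersection contains a point of $\beta+\alpha(\lambda^*)+\Z^I$ for some $\lambda^*\in\Lambda$, and that point must be $\Theta(\lambda^*)$. Then $\tau\Theta(\lambda^*)\in\tau\beta+z+U$. So $\eta-\tau\Theta(\lambda^*)\in U$, which is \eqref{eq:shadow}.

\emph{Step 3: the two-valued cosets.} Fix $V$. For each $\lambda=ane_V$ with $0\le a<N/n$, choose $\lambda^*$ as in Step~2, and put
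\[
\psi_V'(x+\lambda)=\tau\psi_V(x+\lambda^*)
\]
for all $x\in\Sigma_V$ such that $\psi_V$ is two-valued on $x+\Lambda$. Extend this by $Ne_V$-invariance. Now $\psi'_V$ is defined on all of $\Z^d$, and it is invariant under $V\cap\Lambda$ and $N\Z^d$.

We check that $\psi'_V$ satisfies \eqref{eq:slicing}. Each of these equations involves points of a single hyperplane parallel to $V$. By periodicity we may assume that they lie in $\Sigma_V+\lambda$, with $\lambda$ as above. By $(V\cap\Lambda)$-invariance the equation then reads $\sum_{x\in B\cap\Sigma_V}b_x\psi'_V(x+\lambda)=0$, where the $b_x$ are integers and $\sum_xb_x\psi_V(x+\mu)=0$ for all $\mu\in\Lambda$. For $x\in B\cap\Sigma_V$ with $(x,V)\notin I$ we have $\psi'_V(x+\lambda)=\tau\psi_V(x+\lambda^*)$. So \eqref{eq:relations} and \eqref{eq:shadow} give
\[
\sum_xb_x\psi'_V(x+\lambda)=\tau\Big(\sum_xb_x\psi_V(x+\lambda^*)\Big)=0 .
\]

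\emph{Step 4: conclusion.} The function $f'=\psi'_0+\sum_V\psi'_V$ is periodic, and $g_j*f'=\tau(g_j*\psi_0)=h_j$. On a coset where some $\psi_V$ is two-valued, all the other terms are constant, so each value of $f'$ equals $\tau f(y)=f(y)$ for some $y$ in that coset. On any other coset, write a point as $x+\lambda$ with $x\in B$ and $\lambda\in\Lambda$. The sum $\sum_V\psi_V(x+\mu)$ is constant modulo $1$ as $\mu$ ranges over $\Lambda$. So \eqref{eq:relations} and \eqref{eq:shadow} give $f'(x+\lambda)=\tau f(x+\lambda^*)=f(x+\lambda^*)$. Hence $f'$ is $\{0,1\}$-valued.
\end{proof}

\section{Integer-valued co-tiles}\label{sec:integer}

In this section $d\ge1$ and the torsion dimension is arbitrary. Let $R=\Z[\Z^d]$, and let $(H_i,\chi_i)$, $0\le i\le t$, be as in the proof of Theorem~\ref{thm:decomposition}. Let $\mathfrak b\subseteq R$ be the ideal of elements whose mask polynomials vanish on all the cosets $T(H_i,\chi_i)$, and put $Y=R/\mathfrak b$. The functions $f:\Z^d\to\Z$ annihilated by $\mathfrak b$ correspond bijectively to the group homomorphisms $\phi:Y\to\Z$, via $\phi(g)=(g*f)(0)$.

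\begin{lemma}\label{lem:extension}
Every finite subset of $Y$ lies in a finitely generated free subgroup $B\le Y$ with the following property: each homomorphism $B\to\Z$ extends to a homomorphism $Y\to\Z$ that corresponds to a periodic function.
\end{lemma}

\begin{proof}
Choose points $z_i\in T(H_i,\chi_i)$ of finite order, and let $\mathcal O$ be the ring of cyclotomic integers generated by their coordinates. Consider the ring homomorphism
\[
R\to\widetilde Y=\bigoplus_{i=0}^t\mathcal O[\Z^d/H_i],\qquad\delta_v\mapsto\big(z_i^v\,\delta_{v+H_i}\big)_{i}.
\]
By Lemma~\ref{lem:slices} its kernel is $\mathfrak b$. So $Y$ is a submodule of the finitely generated $R$-module $\widetilde Y$. Let $B$ consist of all elements of $Y$ that are supported on a fixed, sufficiently large finite subset of $\bigsqcup_i\Z^d/H_i$. Then $B$ is finitely generated and free, it contains the given set, and $Y/B$ is torsion-free.

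Let $N$ be a multiple of the orders of the $z_i$, and let $\mathfrak j_N\subset R$ be the ideal generated by all $\delta_{Nv}-\delta_0$. Then
\[
\widetilde Y/\mathfrak j_N\widetilde Y=\bigoplus_i\mathcal O[\Z^d/(H_i+N\Z^d)]
\]
is a free abelian group of finite rank, and hence so is the image $Y_N$ of $Y$ in it. Homomorphisms $Y\to\Z$ that factor through $Y_N$ correspond to $N\Z^d$-invariant functions. So it suffices to find $N$ such that $B$ maps isomorphically onto a direct summand of $Y_N$. This holds as soon as $B\to Y_N$ is injective and
\begin{equation}\label{eq:modp}
B/pB\to Y_N/pY_N
\end{equation}
is injective for every prime $p$. Each of these conditions passes from $N$ to its multiples.

The map $B\to Y_N$ is injective for some $N$, since a finite subset of $\Z^d/H_i$ embeds in $\Z^d/(H_i+N\Z^d)$ when $N$ is sufficiently divisible. For this $N$, the map \eqref{eq:modp} is injective for all but finitely many $p$. It remains to treat one prime $p$ and one of the finitely many non-zero classes $b+pB$.

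As $Y/B$ is torsion-free, $b\notin pY$. So $b$ has non-zero image $\bar b$ in the finitely generated $R$-module $X=\widetilde Y/pY$. Let $\mathfrak m$ be a maximal ideal of $R$ that contains the annihilator of $\bar b$. By Krull's intersection theorem, $\bar b\notin\mathfrak m^eX$ for some $e$. The field $R/\mathfrak m$ is finitely generated as a ring, hence finite, and so $X/\mathfrak m^eX$ is finite. For sufficiently divisible $N$ the group $N\Z^d$ acts trivially on it, that is, $\mathfrak j_NX\subseteq\mathfrak m^eX$. Then $b\notin pY+\mathfrak j_N\widetilde Y$, which says that $b+pB$ is not in the kernel of \eqref{eq:modp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
For $\lambda\in Q_0\Z^d$ we have $(\delta_0-\delta_\lambda)*g_j\in\mathfrak b$. So if $f$ is annihilated by $\mathfrak b$, then $g_j*f$ is $Q_0\Z^d$-invariant. Such a function $f$ therefore solves \eqref{eq:system} if and only if the corresponding homomorphism satisfies the finitely many conditions
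\begin{equation}\label{eq:finite}
\phi(\delta_{-x}*g_j)=h_j(x)\qquad\big(1\le j\le k,\ x\in\{0,\ldots,Q_0-1\}^d\big).
\end{equation}

Let $f$ be a bounded integer-valued solution. By Theorem~\ref{thm:decomposition}, Lemma~\ref{lem:slices} and \eqref{eq:slice_action}, it is annihilated by $\mathfrak b$. Apply Lemma~\ref{lem:extension} to the elements $\delta_{-x}*g_j$ in \eqref{eq:finite} together with the elements $\delta_{-y}$, for $y$ in the given finite set. Extending $\phi|_B$ yields a periodic solution that agrees with $f$ on that set.

For the algorithm, run two searches in parallel. The first looks for a periodic integer-valued solution. The second looks for integers $c_{j,x}$ and $m\ge1$, and for $g\in R$, such that
\[
\sum_{j,x}c_{j,x}\,\delta_{-x}*g_j-mg\in\mathfrak b\qquad\text{and}\qquad m\nmid\sum_{j,x}c_{j,x}h_j(x),
\]
with $j,x$ as in \eqref{eq:finite}. Membership in $\mathfrak b$ can be tested by Lemma~\ref{lem:slices}. If the second search succeeds, then no $\phi$ satisfies \eqref{eq:finite}, so there is no bounded integer-valued solution. If the first search never succeeds, then by Lemma~\ref{lem:extension} no homomorphism $B\to\Z$ satisfies \eqref{eq:finite}. In a basis of $B$ this is a finite linear system with no integer solution. By the Smith normal form, there are $m$ and an integer combination of its equations whose coefficients are all divisible by $m$ and whose right-hand side is not. So the second search succeeds.
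\end{proof}

\section{Constructing co-tiles that are not piecewise periodic}\label{sec:sharp}

The examples come from the classical device of sliding columns in a cube tiling.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $F=\{0,1\}^3$. Define $a,b,c:\Z\to\{0,1\}$ by $a=b=\ind_{\{0\}}$ and $c=\ind_{[0,\infty)}$, and for $x\in\Z^3$ let
\[
s(x)=\big(b(x_2)(1-c(x_3)),\ c(x_3)(1-a(x_1)),\ a(x_1)(1-b(x_2))\big).
\]
At most one coordinate of $s(x)$ is non-zero, and the $i$-th coordinate does not depend on $x_i$. So $A_0=\{2x+s(x):x\in\Z^3\}$ arises from the co-tile $2\Z^3$ by sliding pairwise disjoint columns of cubes along themselves. It is therefore a co-tile of $F$.

We have $2x\in A_0$ if and only if $a(x_1)=b(x_2)=c(x_3)$. In particular $0\in A_0$. If $x\ne0$, then one of $\pm2x$ is not in $A_0$: choose the sign so that the third coordinate is non-negative if $(x_1,x_2)\ne(0,0)$, and negative otherwise. So $A_0$ contains no non-trivial subgroup.

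Write $\Z^d=\Z^3\times\Z^{k-1}\times\Z^{d-k-2}$, and let $e_1,\ldots,e_{k-1}$ be the standard basis of the middle factor. The tiles
\begin{equation}\label{eq:lift}
F_j=\{0\}\cup\{(v,e_j,0):v\in F\setminus\{0\}\}\quad(1\le j<k),\qquad F_k=F\times\{0\}\times\{0\}
\end{equation}
are independent. Put $A_t=(1,1,1)+2\Z^3$ for $t\in\Z^{d-k-2}\setminus\{0\}$, and let $A=\{(x,y,t):x\in A_t\}$. This is a co-tile of $F_k$ that is invariant under the middle factor, so it is a joint co-tile.

Suppose that $(x,y,t)$ belongs to a subgroup contained in $A$. Then $2x\in A_{2t}$, which forces $t=0$. Hence $\Z x\subseteq A_0$, and $x=0$. So every subgroup contained in $A$ has rank at most $k-1$. But if $A$ were piecewise $k$-periodic, the piece containing $0$ would contain a subgroup of rank $k$.

For the last assertion take $k=d-2$. The torsion dimension is at most $2$ by Lemma~\ref{lem:examples}, and it equals $2$ by Theorem~\ref{thm:structure}.
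\end{proof}

\begin{remark}
Let $F\Subset\Z^3$ be a tile containing $0$ that has a co-tile $A_0$ but no periodic one, as constructed in \cite{OpenAI}. The tiles \eqref{eq:lift} then have the joint co-tile $A_0\times\Z^{d-3}$. They have no periodic one, since its intersection with $\Z^3$ would be a periodic co-tile of $F$. So, granting \cite{OpenAI}, Theorems~\ref{thm:period} and~\ref{thm:levels} also fail in torsion dimension $2$ for every $d\ge3$. None of our theorems depends on this remark.
\end{remark}

\section{Further comments and questions}\label{sec:further}

\subsection{Sums of $(d-1)$-periodic functions}
Let $d\geq2$. Suppose that an arbitrary system \eqref{eq:system} has a $\{0,1\}$-valued solution $f=\varphi_1+\cdots+\varphi_t$, where $\varphi_i$ is real, possibly unbounded, and invariant under a subgroup $H_i$ of rank $d-1$. Then it has a periodic $\{0,1\}$-valued solution. Indeed, add the equations $\partial_{u_1}\cdots\partial_{u_t}f=0$, where $u_i$ runs over a basis of $H_i$. Their common zeros lie in $\bigcup_iT(H_i,1)$, so Theorem~\ref{thm:levels} applies to the enlarged system. This extends \cite[Theorem 1.3]{MSS} and \cite[Theorem 1.4]{TZ1} to all levels.

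\subsection{Finitely generated abelian groups}
Definition~\ref{def:tdim} makes sense in any finitely generated abelian group $\Gamma$, with $\operatorname{Hom}(\Gamma,\C^*)$ in place of $(\C^*)^d$. Suppose that $\Gamma$ has rank $d\geq2$ and that $F_1,\ldots,F_k\Subset\Gamma$ have torsion dimension at most $1$. Then every joint co-tile is piecewise $(d-1)$-periodic, and if there is one then there is a periodic one.

To see this, write $\Gamma=\Z^{e}/L$ and lift each $F_j$ bijectively to $\Z^e$. For each $u$ in a basis of $L$, add the tile obtained from the lift of $F_1$ by moving one point by $u$. The two mask polynomials differ by a monomial times $z^u-1$. So the new tuple has the same common zeros as the old one, and its joint co-tiles are exactly the preimages of the old ones. Apply Theorems~\ref{thm:structure} and~\ref{thm:period} in $\Z^e$ and project. Cosets of $N\Z^e$ map onto cosets of $N\Gamma$, and subgroups of rank $e-1$ map onto subgroups of rank at least $d-1$.

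For one tile $F$ in $\Z^2\times G$, with $G$ finite, the hypothesis says that every character of $G$ has a non-zero sum over some fibre $\{g:(y,g)\in F\}$. When $G$ has prime order, this fails only for tiles of the form $\tilde F\times G$, and we recover \cite[Theorem 8.3]{MSS}.

\subsection{Questions}
We do not claim that the exponent in Theorem~\ref{thm:period} is optimal. It is $4d$ when $S$ is a prime power. Can it be made independent of $S$ in general?

The tiles in the proof of Theorem~\ref{thm:sharp} also have periodic joint co-tiles. For $k\le d-2$, are there $k$ independent tiles in $\Z^d$ that have a joint co-tile, but no piecewise $k$-periodic one?

\begin{thebibliography}{99}

\bibitem{Bhatt}
S.~Bhattacharya, \emph{Periodicity and decidability of tilings of $\Z^2$}, Amer. J. Math. \textbf{142} (2020), 255--266.

\bibitem{CM}
E.~Coven and A.~Meyerowitz, \emph{Tiling the integers with translates of one finite set}, J. Algebra \textbf{212} (1999), 161--174.

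\bibitem{GH}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem{GT21}
R.~Greenfeld and T.~Tao, \emph{The structure of translational tilings in $\Z^d$}, Discrete Anal. (2021), Paper No.~16.

\bibitem{GT24}
R.~Greenfeld and T.~Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. (2) \textbf{200} (2024), 301--363.

\bibitem{GT25}
R.~Greenfeld and T.~Tao, \emph{Some variants of the periodic tiling conjecture}, arXiv:2505.06757 (2025).

\bibitem{HK}
P.~Herva and J.~Kari, \emph{On the periodic decompositions of multidimensional configurations}, arXiv:2409.14948.

\bibitem{KS}
J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem{Mann}
H.~B. Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965), 107--117.

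\bibitem{MSS}
T.~Meyerovitch, S.~Sanadhya, and Y.~Solomon, \emph{Periodicity of joint co-tiles in $\Z^d$}, Discrete Anal. (2024), Paper No.~13.

\bibitem{Newman}
D.~J. Newman, \emph{Tesselation of integers}, J. Number Theory \textbf{9} (1977), 107--111.

\bibitem{OpenAI}
OpenAI, \emph{A translational tile with no fully periodic tiling in dimension three}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Szegedy}
M.~Szegedy, \emph{Algorithms to tile the infinite grid with finite clusters}, Proc. 39th Annual Symposium on Foundations of Computer Science, 1998, pp.~137--145.

\bibitem{TZ1}
H.~Tan and Y.~Zhang, \emph{Periodic joint co-tiles of independent tiles}, arXiv:2610.00099 (2026).

\bibitem{TZ2}
H.~Tan and Y.~Zhang, \emph{Periodic tilings of cardinality twice a prime or nine in arbitrary dimension}, arXiv:2609.26576 (2026).

\bibitem{Tijdeman}
R.~Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, Number theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser., vol.~215, Cambridge Univ. Press, 1995, pp.~261--276.

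\bibitem{Vaughan}
R.~C. Vaughan, \emph{The Hardy--Littlewood method}, second ed., Cambridge Tracts in Mathematics, vol.~125, Cambridge Univ. Press, 1997.

\bibitem{Weyl}
H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
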